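# Phase transitions in stochastic storage models with general input

Claude

*Autonomous unpublished manuscript*

Noise-induced phase transitions in the stochastic storage model are studied for inputs whose stationary distribution has no closed form. If the output vanishes at zero and is convex, the stationary density is unimodal for every Lévy input, and the transition point does not depend on the law of the jumps. Among smooth unbounded outputs, convexity is also necessary. For the output $a+bx$ and any log-convex jump density the phase diagram is determined. There is exactly one intensity at which a peak appears. The peak either grows continuously out of zero or is born at a finite distance from it, according to the sign of an explicit quantity. Examples show that slightly weaker assumptions allow arbitrarily many peaks.

## 1. Introduction

A storage model describes a stock that is fed by random jumps of intensity $\lambda$ and drained at a rate $r(x)$. Following Ref. [1], the maxima of the stationary density are identified with macroscopic phases, and a change in their number or position with a noise-induced phase transition.

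This approach was applied to storage models by Shpyrko and Ryazanov [2] and by Ryazanov [3]. For exponential jumps with mean $1/\mu$ and the output $r(x)=a+bx$, they found that a peak leaves zero at

$$\lambda=b+a\mu. \tag{1}$$

Ref. [3] uses (1) to describe raft formation in membranes. It remarks that other inputs and outputs may give several peaks and several transitions, but gives no criterion for this. Both works rely on explicit solutions.

Without explicit solutions, the shape of the density is known for two outputs. For $r(x)=bx$ the stationary law is self-decomposable. It is unimodal for every input by the theorem of Wolfe [4], extended to two-sided noise by Yamazato [5], and its mode is zero exactly when $\lambda\le b$ [6]. For a constant output and a log-convex jump tail, the density is decreasing and convex, so no peak appears [7–9]. Work on general outputs has concentrated on existence, tails and convergence rates [10–12].

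In this paper the input and the output are varied together. Theorem 1 extends Wolfe's theorem from linear to convex outputs and gives a converse. Theorems 2–4 treat $r(0+)>0$, where the stationary law has an atom at zero and the density need not be unimodal. They replace (1) by a phase diagram valid for all log-convex jump densities. This diagram contains a discontinuous transition and a two-peak phase, neither of which occurs for exponential jumps.

Two older ideas are used. Setting the increasing part of a density against its decreasing part inside the integral equation goes back to Wolfe's theorem (see Ref. [13], §53). Subtracting a multiple of a renewal equation to obtain a kernel of one sign is the device of Kaluza [14] and of de Bruijn and Erdős [15].

Section 2 introduces the model and a lemma used throughout. Sections 3 and 4 find the shape of the density for $r(0+)=0$ and $r(0+)>0$. Section 5 compares different intensities, and Section 6 derives the phase diagram. Section 7 contains examples and counterexamples.

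## 2. The storage model and its stationary equation

The stock obeys

$$X(t)=X(0)+A(t)-\int_0^t r(X(s))\,\mathbf 1_{\{X(s)>0\}}\,ds .$$

The output $r$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$. The input $A$ is a non-decreasing Lévy process without drift, with Lévy measure $\nu\neq0$. We write

$$k(x)=\nu(x,\infty),\qquad K(x)=\int_0^xk(y)\,dy,\qquad \lambda=k(0+)\le\infty ,$$

and denote convolution on $[0,x]$ by $*$.

Two known facts are needed [10, 11]. First, every stationary law has the form $\pi=P_0\delta_0+f(x)\,dx$, where

$$r(x)f(x)=P_0k(x)+\int_0^xk(x-y)f(y)\,dy . \tag{2}$$

Second, a stationary law exists if

$$\limsup_{w\to\infty}\int_0^\infty \frac{k(y)}{r(w+y)}\,dy<1 \tag{3}$$

(Ref. [11], Proposition 11). Condition (3) holds if $r(\infty)=\infty$ and $\int_0^\infty k<\infty$. It also holds for $r=a+bx$, $b>0$, if $\int\ln(1+x)\,\nu(dx)<\infty$.

The following lemma gives conditions under which a density cannot rise again.

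**Lemma 1.** *Let $q\ge0$ be bounded and non-increasing on $[0,\infty)$. On $[z,\infty)$, let $r$ be continuous and positive, $\psi$ locally bounded, and $f\ge0$ locally absolutely continuous. Suppose that for almost all $x>z$*

$$r(x)f'(x)=E(x)+\int_z^x[q(x-y)-\psi(x)]f'(y)\,dy, \tag{4}$$

$$E(x)\le0,\qquad E(x)\le[q(x-z)-\psi(x)]f(z). \tag{5}$$

*Then $f$ is non-increasing on $[z,\infty)$.*

*Proof.* Put $c=q(x-z)-\psi(x)$. If $c\ge0$, the kernel in (4) is non-negative and $E(x)\le0$. If $c<0$, the right side of (4) equals

$$E(x)+c[f(x)-f(z)]+\int_z^x[q(x-y)-q(x-z)]f'(y)\,dy .$$

The first two terms add up to at most $cf(x)\le0$, and the remaining kernel is non-negative. In both cases $(f')^+(x)\le C\int_z^x(f')^+$ on bounded intervals. Gronwall's inequality gives $(f')^+=0$. ∎

## 3. Output vanishing at zero

For $\mu\ge0$, call the input *of class $\mu$* if $e^{\mu x}k(x)$ is non-increasing. Every input is of class $0$. For $\mu>0$ the condition says that the hazard rate of the jumps is at least $\mu$.

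**Theorem 1.** *Let $r(0)=0$ and $\mu\ge0$, and put $\psi=r'+\mu r$.*

*(i) Suppose that $r$ is locally Lipschitz on $[0,\infty)$ and $\psi$ is non-decreasing; for $\mu=0$ this means that $r$ is convex. For every input of class $\mu$, a stationary law, if it exists, is unique, has no atom and is unimodal. Its density is non-increasing if and only if*

$$\lambda\le r'(0+). \tag{6}$$

*(ii) Suppose that $r\in C^1(0,\infty)$, $r(\infty)=\infty$, and $\psi$ is not non-decreasing. Then some input of class $\mu$ has a stationary density that is not unimodal.*

*Proof of (i).* We have $r(x)=\int_0^xe^{-\mu t}\psi(x-t)\,dt$ and $r>0$ on $(0,\infty)$. Hence $\psi>0$ there, and $r$ is strictly increasing. Since $r(x)\le Cx$ near zero, the inequality $f\ge P_0k/r$ forces $P_0=0$.

*Finite intensity.* Let $\lambda<\infty$ and $q=k+\mu K$. This function is non-negative, equals $\lambda$ at zero, and is non-increasing, because $dq=e^{-\mu x}d(e^{\mu x}k)$. Applying $d/dx+\mu$ to (2) gives, almost everywhere,

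$$rf'=(\lambda-\psi)f-\nu_\mu*f,\qquad \nu_\mu=-dq\ge0 . \tag{7}$$

If (6) holds, then $\psi\ge\lambda$ and $f'\le0$.

Now let $\lambda>r'(0+)$, and assume for the moment that $e^{\mu x}k(x)$ is constant near zero. Then $\nu_\mu$ vanishes near zero, and (7) shows that $f$ is non-decreasing there. Let $(0,z)$ be the largest interval on which $f$ is non-decreasing. It is bounded, because $f$ is a probability density.

Extend $f$ by zero to $x<0$, so that $df$ is a non-negative measure on $[0,z]$. Equation (7) can be written as $rf'(x)=\int_{[0,x]}[q(x-y)-\psi(x)]\,df(y)$. This is (4) with

$$E(x)=\int_{[0,z]}[q(x-y)-\psi(x)]\,df(y).$$

The function $E$ is non-increasing and satisfies the second inequality in (5). Suppose that $E(x_0)>0$ for some $x_0>z$. Then $E\ge E(x_0)$ on $(z,x_0)$, while the integral in (4) tends to zero as $x\downarrow z$. So $f$ would increase just to the right of $z$, contrary to the choice of $z$. Therefore $E\le0$, and Lemma 1 shows that $f$ is unimodal.

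*Uniqueness.* Since $r$ is increasing, solutions are ordered like their initial values and their input increments. Solutions with the same input do not move apart, so the process is Feller.

Let $\pi$ be stationary, and let $X^0$ start from zero. The laws of $X^0(t)$ increase stochastically in $t$ and are dominated by $\pi$. Hence they converge to a stationary law $\pi^0$ dominated by $\pi$. Drive a stationary solution $X\ge X^0$ with the same input. Then

$$\int_0^\infty[r(X(t))-r(X^0(t))]\,dt\le X(0)<\infty .$$

Taking time averages and then expectations gives $\int\min(r,M)\,d\pi=\int\min(r,M)\,d\pi^0$ for every $M$. Since $r$ is strictly increasing, $\pi=\pi^0$.

*General input.* Put

$$k_j(x)=e^{-\mu x}\min\{e^{\mu x}k(x),\,e^{\mu/j}k(1/j)\}.$$

For large $j$ these tails are of the type already treated, and $k_j\uparrow k$. Build all inputs from one unit Poisson point process $(t_i,s_i)$, taking the jump at time $t_i$ to be $k_j^{-1}(s_i)$ or $k^{-1}(s_i)$, with generalized inverses. The jumps of $A_j$ increase with $j$, and

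$$0\le X^0(t)-X^0_j(t)\le A(t)-A_j(t),\qquad \mathbf E[A(t)-A_j(t)]=t\int_0^\infty(k-k_j)\to0 .$$

As above, the law of $X_j^0(t)$ increases to a stationary law $\pi_j$ dominated by $\pi$. For bounded continuous increasing $\phi$, the quantity $\mathbf E\phi(X_j^0(t))$ increases in both $j$ and $t$. The two limits therefore commute, and $\pi_j\to\pi$ weakly. Each $\pi_j$ is unimodal, and unimodality is preserved by weak limits (Ref. [16], Chapter 1). Hence $\pi$ is unimodal.

*The threshold.* We have shown that (6) makes $f$ non-increasing. Conversely, if $f$ is non-increasing, (2) gives $rf\ge Kf$. Thus $K(x)\le r(x)$ for small $x$. Dividing by $x$ and letting $x\to0$ gives (6).

*Proof of (ii).* Choose $x_1<x_2$ with $\psi(x_1)>\psi(x_2)$. We may assume $\psi(x_1)>0$, because $(e^{\mu x}r)'=e^{\mu x}\psi$ is positive at points arbitrarily close to zero. Take $\lambda>0$ strictly between $\psi(x_2)$ and $\psi(x_1)$, take $L>x_2$, and put $k(x)=\lambda e^{-\mu x}\mathbf 1_{\{x<L\}}$.

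A stationary law exists by (3). It charges every neighbourhood of zero, since arbitrarily long periods without jumps have positive probability. On $(0,L)$, equation (2) then gives $f>0$ and $rf'=(\lambda-\psi)f$. Hence $f'(x_1)<0<f'(x_2)$. ∎

Thus for a convex output with $r(0)=0$ no input can create a second peak. The transition point $\lambda=r'(0+)$ is the same for all jump laws.

## 4. Output with a constant part

From now on $r(0)=a>0$ and $\lambda<\infty$, and the jumps have a density $g$. We put

$$G(x)=\int_x^\infty g(y)\,dy,\qquad k=\lambda G,\qquad \eta=g/G .$$

We assume that $g$ is positive and log-convex on $(0,\infty)$; the value $g(0+)$ may be infinite. All mixtures of exponential densities have this property. Such a $g$ is non-increasing and locally Lipschitz. The ratio $g'/g$ is non-decreasing, and $g(x-y)/g(x)$ is non-increasing in $x>y\ge0$. The tail $G(x)=\int_0^\infty g(x+t)\,dt$ is also log-convex, so the hazard rate $\eta$ is non-increasing.

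Here $P_0>0$, since otherwise the Volterra equation (2) would have only the zero solution. We divide by $P_0$ and keep the letter $f$, so that $rf=k+k*f$. The function $f$ is positive and locally absolutely continuous on $[0,\infty)$, with $f(0)=\lambda/a$. For smooth $r$ it is of class $C^1$ on $(0,\infty)$, and

$$rf'=(\lambda-r')f-\lambda g-\lambda\,g*f . \tag{8}$$

We call the right endpoint of a maximal interval on which $f'>0$ a *peak*.

**Theorem 2.** *Let $g$ be log-convex. Let $r\in C^2[0,\infty)$ be positive and convex, with $r''/g$ non-decreasing, and let a stationary law exist. Then the set $\{x>0:f'(x)>0\}$ is either empty or a single bounded interval $(u,v)$. In particular, there is at most one peak.*

The assumptions on $r$ hold for every polynomial $a+bx+cx^2+\dots$ with $a>0$ and non-negative coefficients.

*Proof.* Use $(k*f)'=f(0)k+k*f'$. For $0\le z<x$ we obtain

$$r(x)f'(x)=E_z(x)+\int_z^x[k(x-y)-r'(x)]f'(y)\,dy, \tag{9}$$

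$$E_z(x)=-\lambda g(x)+[k(x)-r'(x)]f(0)+\int_0^z[k(x-y)-r'(x)]f'(y)\,dy . \tag{10}$$

Integration by parts gives

$$E_z(x)=[k(x-z)-r'(x)]f(z)-\lambda g(x)-\lambda\int_0^zg(x-y)f(y)\,dy<[k(x-z)-r'(x)]f(z). \tag{11}$$

So the second condition in (5) always holds with $q=k$ and $\psi=r'$. By Lemma 1,

$$E_z\le0\ \text{ on }(z,\infty)\quad\Longrightarrow\quad f'\le0\ \text{ on }(z,\infty). \tag{12}$$

Suppose that $f'>0$ somewhere, and let $u$ be the infimum of such points. Differentiating (10) gives, almost everywhere on $(u,\infty)$,

$$E_u'(x)=-\lambda g(x)\,\Xi(x),$$

$$\Xi(x)=\frac{g'(x)}{g(x)}+f(0)+\int_0^u\frac{g(x-y)}{g(x)}f'(y)\,dy+\frac{f(u)\,r''(x)}{\lambda g(x)} . \tag{13}$$

Since $f'\le0$ on $(0,u)$, every term of $\Xi$ is non-decreasing in $x$. Thus $E_u$ is first strictly increasing and then non-increasing; either part may be absent.

There are points $x\downarrow u$ with $f'(x)>0$, so (9) gives $E_u(u+)\ge0$. By (12), $E_u$ takes a positive value. Consequently $\{E_u>0\}$ is an interval $(u,w)$ with $u<w\le\infty$, and $E_u$ is non-increasing beyond $w$.

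For $x\in(u,w)$, inequality (11) gives $k(x-u)>r'(x)$. The kernel of (9), with $z=u$, is therefore non-negative for $u\le y\le x<w$. Solving (9) by successive approximations yields $f'\ge E_u/r>0$ on $(u,w)$.

Let $(u,v)$ be the largest interval on which $f'>0$. We have just shown that $v\ge w$, and $v<\infty$ because $f$ is integrable. For $x>v$,

$$E_v(x)=E_u(x)+\int_u^v[k(x-y)-r'(x)]f'(y)\,dy .$$

Both terms are non-increasing in $x$, and $E_v(v+)=r(v)f'(v)=0$. Hence $E_v\le0$, and (12) gives $f'\le0$ on $(v,\infty)$. ∎

The key point is the inequality $v\ge w$. The earlier history of the density stops pushing it upward no later than the first peak, so it cannot produce a second one.

## 5. Dependence on the input intensity

In Sections 5 and 6 we fix $r(x)=a+bx$ with $a,b>0$, and a log-convex $g$ with $\int\ln(1+x)g(x)\,dx<\infty$. The stationary density $f_\lambda$ then exists for all $\lambda$. The next inequality shows that a peak cannot disappear as $\lambda$ grows.

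**Theorem 3.** *Let $\lambda_1<\lambda_2$, and let $0<x_1<x_2$ satisfy $r(x_1)/\lambda_1=r(x_2)/\lambda_2$. Then*

$$\frac{f'_{\lambda_2}(x_2)}{f_{\lambda_2}(x_2)}\ \ge\ \frac{f'_{\lambda_1}(x_1)}{f_{\lambda_1}(x_1)}+\frac b{r(x_1)}-\frac b{r(x_2)} . \tag{14}$$

For exponential jumps $f'/f=(\lambda-b)/r-\mu$, so (14) is an equality.

We need an auxiliary result. For a continuous positive function $\beta$ on an interval $[0,T]$, let $U$ and $N$ solve

$$U=G+G*(\beta U),\qquad N=g+G*(\beta N), \tag{15}$$

and put $V_\beta=N/U$.

**Lemma 2.** *Let $g\in C^1[0,\infty)$ be log-convex. Then $V_\beta$ is non-increasing on $[0,T]$. If $\beta_1\ge\beta_2$, then $V_{\beta_1}\ge V_{\beta_2}$.*

*Proof.* Put

$$\kappa(t,s)=g(t-s)-\eta(t)G(t-s)=G(t-s)[\eta(t-s)-\eta(t)]\ge0 .$$

Applying $d/dt+\eta(t)$ to (15) gives

$$U'+\eta U=\beta U-\int_0^t\kappa(t,s)\beta(s)U(s)\,ds,$$

$$N'+\eta N=G\eta'+\beta N-\int_0^t\kappa(t,s)\beta(s)N(s)\,ds .$$

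Substituting $N=V_\beta U$, we find

$$U(t)V_\beta'(t)=G(t)\eta'(t)+\int_0^t\kappa(t,s)\beta(s)U(s)\,[V_\beta(t)-V_\beta(s)]\,ds .$$

Here $U\ge G>0$ and $\eta'\le0$. Hence $(V_\beta')^+(t)\le C\int_0^t(V_\beta')^+$, and Gronwall's inequality gives $V_\beta'\le0$.

For the second claim, fix $t_0$, and put $c=V_{\beta_2}(t_0)$ and $D_i=N_i-cU_i$. By the first claim, $D_2\ge0$ on $[0,t_0]$. Moreover,

$$D_1-D_2=G*[(\beta_1-\beta_2)D_2]+G*[\beta_1(D_1-D_2)] .$$

The free term and the kernel are non-negative on $[0,t_0]$. So $D_1(t_0)\ge D_2(t_0)=0$, which means $V_{\beta_1}(t_0)\ge c$. ∎

*Proof of Theorem 3.* Assume first that $g\in C^1[0,\infty)$. Put $\alpha=\lambda/r$ and introduce the flux $J=rf/\lambda$. Then

$$J=G+G*(\alpha J),\qquad J'=\alpha J-[g+g*(\alpha J)] .$$

Successive approximations give

$$J(x)=\sum_{n\ge0}\ \int_{0<y_1<\dots<y_n<x}G(y_1)\alpha(y_1)G(y_2-y_1)\cdots\alpha(y_n)G(x-y_n)\,dy ,$$

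where the term $n=0$ is $G(x)$. The same series, with the last factor $G$ replaced by $g$, represents $g+g*(\alpha J)$.

Reverse the order of the points by putting $t_i=x-y_{n+1-i}$. The two series become those for $U(x)$ and $N(x)$ in (15), with $\beta(t)=\alpha(x-t)$. Therefore

$$\frac{f'(x)}{f(x)}+\frac b{r(x)}=\frac{J'(x)}{J(x)}=\frac\lambda{r(x)}-V_\beta(x). \tag{16}$$

Let $\rho=r(x_i)/\lambda_i$, which is the same for $i=1,2$. The reversed coefficients are

$$\beta_i(t)=\frac1{\rho-bt/\lambda_i},\qquad 0\le t\le x_i,$$

so $\beta_1\ge\beta_2$ on $[0,x_1]$. By Lemma 2,

$$V_{\beta_2}(x_2)\le V_{\beta_2}(x_1)\le V_{\beta_1}(x_1).$$

Together with (16), this proves (14).

For general $g$, use the densities $g_\varepsilon(x)=c_\varepsilon\int_1^2g(x+\varepsilon t)\,dt$, where $c_\varepsilon\to1$ is a normalizing constant. They are log-convex, belong to $C^1[0,\infty)$, and converge to $g$ pointwise and in $L^1$. The solutions of $rf=k+k*f$ then converge locally uniformly. By (8), their derivatives converge pointwise on $(0,\infty)$. So (14) passes to the limit. ∎

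## 6. The phase diagram for the output $a+bx$

Define

$$\lambda_0=b+a\,g(0+),\qquad \Delta=a\,[g'(0+)+g(0+)^2]+b\,g(0+). \tag{17}$$

If $g(0+)=\infty$, set $\lambda_0=\infty$ and $\Delta=-\infty$.

**Theorem 4.** *There is a finite critical intensity $\lambda_c\in[b,\lambda_0]$ with the following properties.*

*(i) For $\lambda\le\lambda_c$ the density is non-increasing. For every $\lambda>\lambda_c$ it has exactly one peak $v(\lambda)$, and $(a+bv(\lambda))/\lambda$ is strictly increasing in $\lambda$.*

*(ii) If $\Delta\ge0$, then $\lambda_c=\lambda_0$ and the density is unimodal for all $\lambda$. If $\Delta>0$, the transition is continuous:*

$$v(\lambda)\sim\frac{\lambda-\lambda_0}{\Delta},\qquad\lambda\downarrow\lambda_0 . \tag{18}$$

*If $\Delta=0$, $g$ is $C^2$ up to zero and $\gamma=(\ln g)''(0)>0$, then*

$$v(\lambda)\sim\left[\frac{2(\lambda-\lambda_0)}{a\,g(0)\,\gamma}\right]^{1/2},\qquad\lambda\downarrow\lambda_0 . \tag{19}$$

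*(iii) If $\Delta<0$, then $\lambda_c<\lambda_0$ and the transition is discontinuous: $v(\lambda_c+)>0$. For $\lambda_c<\lambda<\lambda_0$ the density has a local maximum at zero as well as the peak $v(\lambda)$. For $\lambda\ge\lambda_0$ it is unimodal with a positive mode.*

*Proof.* Let $\Lambda$ be the set of $\lambda$ for which $f'_\lambda>0$ somewhere. For fixed $x>0$, the value $f'_\lambda(x)$ is continuous in $\lambda$, so $\Lambda$ is open. By Theorem 3, if $\Lambda$ contains $\lambda_1$, it contains every $\lambda_2>\lambda_1$.

By (8), $\Lambda$ contains no $\lambda\le b$. If $f$ is non-increasing, then $rf\ge Kf$, that is,

$$\lambda\int_0^xG(y)\,dy\le a+bx\quad\text{for all }x. \tag{20}$$

This fails for large $\lambda$. Hence $\Lambda=(\lambda_c,\infty)$ with $b\le\lambda_c<\infty$.

By Theorem 2, for $\lambda\in\Lambda$ the density increases on a single interval $(u(\lambda),v(\lambda))$. Apply (14) at $x_1=v(\lambda_1)$. It gives $f'_{\lambda_2}(x_2)>0$, so $v(\lambda_2)>x_2$. This proves (i).

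Letting $x\to0$ in (8) gives

$$a f'(0+)=\frac\lambda a(\lambda-\lambda_0). \tag{21}$$

Thus $\lambda_c\le\lambda_0$. Moreover, $u=0$ for $\lambda>\lambda_0$, and $u>0$ for $\lambda_c<\lambda<\lambda_0$.

Suppose that $\lambda_0<\infty$, and put $\delta=\lambda-\lambda_0$. Formula (10) with $z=0$ becomes

$$E_0(x)=\frac\lambda a\left[\delta\,G(x)-\int_0^xg(t)\left(a\frac{g'(t)}{g(t)}+\lambda_0\right)dt\right]. \tag{22}$$

The factor in parentheses is non-decreasing and tends to $\Delta/g(0+)$ as $t\to0$.

Take $\lambda=\lambda_0$. If $\Delta\ge0$, then $E_0\le0$, and (12) gives $\lambda_0\notin\Lambda$. Hence $\lambda_c=\lambda_0$. If $\Delta<0$, then $E_0>0$ near zero. As in the proof of Theorem 2, $f'>0$ near zero. So $\lambda_0\in\Lambda$, and $\lambda_c<\lambda_0$ because $\Lambda$ is open. If $\lambda_0=\infty$, the inequality $\lambda_c<\lambda_0$ is automatic.

We now prove (18) and (19). As $x\to0$, the integral in (22) is asymptotic to $\Delta x$ in the first case and to $a g(0)\gamma x^2/2$ in the second. Let $x_\delta$ denote the right side of (18) or (19), and let $p=1$ or $p=2$ respectively. For fixed $\theta>0$ and $\delta\downarrow0$,

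$$E_0(\theta x_\delta)=\frac\lambda a\,\delta\,[1-\theta^p+o(1)],\qquad \sup_{(0,\theta x_\delta]}|E_0|=O(\delta).$$

By (9) and Gronwall's inequality, $rf'-E_0=O(\delta x_\delta)=o(\delta)$ at the point $\theta x_\delta$. For $\theta\ne1$ and small $\delta$, the derivative $f'(\theta x_\delta)$ therefore has the sign of $1-\theta$. Since $\{f'>0\}=(0,v)$, we conclude that $v/x_\delta\to1$.

Finally, let $\Delta<0$ and fix $\lambda_1\in(\lambda_c,\lambda_0)$. The series for $J$ shows that $f_\lambda/\lambda$ increases with $\lambda$. For $\lambda_c<\lambda\le\lambda_1$, equation (8) gives

$$\frac{r f'_\lambda}{\lambda}\le(\lambda_1-b)\frac{f_{\lambda_1}}{\lambda_1}-g .$$

As $x\to0$, the right side tends to $(\lambda_1-\lambda_0)/a<0$. Hence $f'_\lambda<0$ on an interval $(0,x_*)$ that does not depend on $\lambda$, and $v(\lambda_c+)\ge x_*$. ∎

In the discontinuous case we have no closed formula for $\lambda_c$, but it can be bounded. Applying $d/dx+\eta(x)$ to $rf=k+k*f$ gives $rf'\le(\lambda-b-\eta r)f$. Combining this with (20), we obtain

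$$b+\inf_{x>0}\eta(x)(a+bx)\ \le\ \lambda_c\ \le\ \inf_{x>0}\frac{a+bx}{\int_0^xG(y)\,dy}.$$

## 7. Examples

### 7a. Mixtures of exponential jumps

Let $g(x)=\langle\mu e^{-\mu x}\rangle$, where the brackets denote an average over a random rate $\mu$ with three finite moments. Then

$$\lambda_0=b+a\langle\mu\rangle,\qquad \Delta=b\langle\mu\rangle-a\,\mathrm{Var}\,\mu .$$

For a single rate, $\Delta=b\mu>0$, and we recover (1). The transition becomes discontinuous exactly when

$$\frac{\mathrm{Var}\,\mu}{\langle\mu\rangle}>\frac ba .$$

At equality we have $\gamma=(\langle\mu^3\rangle\langle\mu\rangle-\langle\mu^2\rangle^2)/\langle\mu\rangle^2>0$. The exponent of $v$ then changes from $1$ to $1/2$, so this point plays the part of a tricritical point.

In the micelle problem one needs a density that falls to a minimum at a critical size and then rises to a peak. Ref. [3] suggests a cubic output for this purpose. By Theorem 4(iii), the output $a+bx$ already gives this shape when the incoming portions have two suitably different scales.

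### 7b. Power-law, gamma and Weibull jumps

For $g(x)=s\sigma^s(\sigma+x)^{-s-1}$ with $s,\sigma>0$, we find

$$\lambda_0=b+\frac{as}{\sigma},\qquad \Delta=\frac{s(b\sigma-a)}{\sigma^2}.$$

The transition is discontinuous exactly when $a>b\sigma$, whatever the tail index $s$.

Gamma and Weibull densities with shape parameter below one are log-convex and have $g(0+)=\infty$. For them the transition is always discontinuous, and the two maxima coexist for all $\lambda>\lambda_c$.

### 7c. Models with arbitrarily many peaks

The assumptions of Theorem 2 cannot be relaxed in the two most natural ways. Fix $n$. We prescribe a density with $n$ peaks on an initial interval and solve $rf=k+k*f$ for the input or for the output. By uniqueness for Volterra equations, the stationary density of the resulting model is proportional to the prescribed one on that interval.

*A decreasing convex $g$ with non-increasing hazard rate is not enough.* Fix $a,b>0$ and $\lambda>b$, and put $c=\lambda/a$. On $[0,1]$ let $f=c(1+\varepsilon\phi)$, where $\phi\in C_c^\infty(0,1)$ has $n$ strict local maxima. The equation $k+f*k=(a+bx)f$ has a unique smooth solution $k$, with $k(0)=\lambda$. This solution depends continuously on $\varepsilon$ in $C^3[0,1]$.

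For $\varepsilon=0$ it is $k(x)=b+(\lambda-b)e^{-cx}$, which satisfies

$$k>0,\qquad k'<0,\qquad k''>0,\qquad k'''<0,\qquad(\ln k)''>0 .$$

These inequalities persist for small $\varepsilon>0$. Continue $k$ beyond $x=1$ with the constant hazard rate $-k'(1)/k(1)$. Then $g=-k'/\lambda$ is continuous and decreasing, and its hazard rate is non-increasing. It is also convex, since $g'$ jumps upward at $x=1$. Condition (3) holds, and the stationary density has at least $n$ peaks.

*An increasing convex $r$ with $r(0)>0$ is not enough.* Let $g$ be a mixture of two different exponential densities. Then $g(0)<-g'(0)/g(0)$, and we choose $c$ strictly between these numbers. The constant function $f=c$ corresponds to the output $r=k/c+K$, for which

$$r'(0)=\lambda\left[1-\frac{g(0)}c\right]>0,\qquad r''(0)=\lambda\left[-\frac{g'(0)}c-g(0)\right]>0 .$$

So $r',r''>0$ on some interval $[0,L]$. Now take $f=c(1+\varepsilon\phi)$, where $\phi\in C_c^\infty(0,L)$ has $n$ strict local maxima, and put $r=(k+k*f)/f$. For small $\varepsilon>0$ we still have $r',r''>0$ on $[0,L]$. Continue $r$ beyond $L$ by its quadratic Taylor polynomial. This output is increasing and convex, condition (3) holds, and the stationary density has at least $n$ peaks.

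## 8. Conclusion

The character of a noise-induced transition in a storage model depends strongly on the output near the empty state. For a convex output with $r(0+)=0$, the jump law plays no role. The density is unimodal, and its maximum leaves zero at $\lambda=r'(0+)$.

For the output $a+bx$ with $a>0$, the jump law matters, and there may be any number of peaks. Log-convex jump densities allow only one peak, which appears at a single critical intensity. Formula (1) extends to $\lambda_c=b+ag(0+)$ precisely when $\Delta\ge0$. Otherwise the peak appears earlier and at a finite distance from zero.

Two questions are not settled here: the exact value of $\lambda_c$ when $\Delta<0$, and the uniqueness of the critical intensity for the nonlinear outputs covered by Theorem 2.
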